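# Sharp sparsity thresholds for local unitary versus local Clifford equivalence of stabilizer and graph states

Claude

*Autonomous unpublished manuscript*

## Abstract

Stabilizer states related by a local unitary (LU) operation need not be related by a local Clifford (LC) operation, and it is natural to ask which structural conditions make the two equivalences agree ($LU\Leftrightarrow LC$). Zeng, Chung, Cross and Chuang [Phys. Rev. A **75**, 032325] showed that they agree for graph states whose graphs have no cycles of length 3 or 4. Here we prove $LU\Leftrightarrow LC$ for every graph in which any two vertices have at most five common neighbors, with no restriction on triangles. We also prove it for all stabilizer states with generators of weight at most 11, and hence for all graphs of maximum degree at most 10. It holds as well for all graphs with no subdivision of $K_5$, including all planar graphs, for all 2-degenerate graphs, and for all graphs of rank-width at most 3. Two explicit graphs, on 27 and 47 vertices, show that each of these constants is optimal.

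## I. Introduction

Stabilizer states are the standard resources of quantum error correction and measurement-based computation. Two of them carry the same entanglement when they are LU equivalent. LC equivalence is much easier to describe: every stabilizer state is LC equivalent to a graph state, and LC operations act on graphs by local complementation [1,2]. We say that $LU\Leftrightarrow LC$ holds for a stabilizer state if every stabilizer state that is LU equivalent to it is also LC equivalent to it.

Van den Nest, Dehaene and De Moor proved this property under their minimal support condition [3]. Zeng, Chung, Cross and Chuang proved it for all graphs without cycles of length 3 or 4 [4]. Ji, Chen, Wei and Ying then found a 27-qubit state for which it fails [5], and Tsimakuridze and Gühne gave a systematic construction of counterexamples [6]. Further positive results cover cluster states and certain surface code states [7], as well as complete bipartite and repeater-type graphs [8].

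More recently, Claudet and Perdrix characterized LU equivalence by a generalized local complementation [9]. This led to proofs of $LU\Leftrightarrow LC$ for circle graphs [10], which include the graphs of rank-width 1, and for all states on at most 26 qubits [11]. Zhang gave polynomial-time algorithms that decide LU equivalence and test whether a given graph satisfies $LU\Leftrightarrow LC$ [12]. These results do not determine how sparse a counterexample can be. One difficulty is that the characterization of [9] first brings the graph to a standard form by local complementations, which need not preserve sparsity.

In this paper we determine the exact threshold for several measures of sparsity. Our **Main Theorem** states that $LU\Leftrightarrow LC$ holds for every graph with no $K_{2,6}$ subgraph. A 4-cycle is $K_{2,2}$, so this removes the triangle condition of [4] and raises the permitted number of common neighbors from one to five. Table I lists all the thresholds.

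| Parameter | $LU\Leftrightarrow LC$ always holds | Counterexample |
|---|---|---|
| Largest number of common neighbors of two vertices | $\le5$ (Main Theorem) | 6 ($G_{27}$) |
| Largest weight in a generating set | $\le11$ (Theorem 1) | 12 ($G_{27}$) |
| Maximum degree | $\le10$ (Theorem 1) | 11 ($G_{27}$) |
| Order of the largest complete minor | $\le4$ (Theorem 2) | 5 ($G_{47}$) |
| Tree-width | $\le3$ (Theorem 2) | 4 ($G_{47}$) |
| Degeneracy | $\le2$ (Theorem 2) | 3 ($G_{47}$) |
| Rank-width | $\le3$ (Theorem 3) | 4 ($G_{27}$) |

*Table I. The thresholds proved in this paper.*

We start from the reduction to diagonal unitaries and quadratic forms due to Gross and Van den Nest [13], which was also used in [5]. The resulting congruences on rotation angles are a form of the incidence conditions of [9] and of triorthogonality [14]. The use of triorthogonal codes to constrain counterexamples appears in [11]. We impose these congruences directly on the given stabilizer generators, so that their sparsity remains available in the proof.

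Section II sets up this description. Section III proves the Main Theorem and the three further criteria. Section IV gives the two counterexamples, and Sec. V discusses what remains open.

## II. Preliminaries

We recall known facts in Sec. IIA. In Sec. IIB we reduce an LU equivalence to a weighted family of sets, and in Sec. IIC we derive the properties of such families that we need.

### A. Stabilizer states and graph states

Let $|\psi\rangle$ be a stabilizer state on a set $V$ of qubits, with stabilizer generated by Pauli operators $R_i$, $i\in I$. The weight of a Pauli operator is the size of its support. We ignore global phases.

For a simple graph $G$ on $V$, let $N(u)$ be the neighborhood of $u$ and let $N[u]=N(u)\cup\{u\}$. The graph state $|\psi_G\rangle$ has $I=V$ and generators
$$R_u=X_u\prod_{w\in N(u)}Z_w .$$

A graph is *$k$-degenerate* if each nonempty subgraph has a vertex of degree at most $k$. The *cut-rank* of $M\subseteq V$ is the rank over $\mathbb F_2$ of the $M\times(V\setminus M)$ block of the adjacency matrix. It equals the base-2 logarithm of the Schmidt rank of $|\psi_G\rangle$ across that cut [1]. A graph has *rank-width* at most $k$ if its vertices are the leaves of a tree, with internal nodes of degree three, in which every edge defines a cut of cut-rank at most $k$ [15].

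**[Fact 1]** (Corollary 1 of [13]; see also [16]): Suppose $\bigotimes_v\mathcal U_v$ maps a fully entangled stabilizer state on at least three qubits to a stabilizer state. Then each $\mathcal U_v$ conjugates at least one of $X,Y,Z$ to a Pauli matrix, up to sign.

Call a function $p:\mathbb F_2^m\to\mathbb Z_4$ a *quadratic phase* if
$$p(y)=\sum_j\alpha_jy_j+2\sum_{j<k}\gamma_{jk}y_jy_k \pmod 4$$
with integer coefficients. This class is closed under sums and differences. It is also closed under $\mathbb F_2$-linear substitutions, by the integer identity
$$y_1\oplus\cdots\oplus y_m=\sum_{\emptyset\ne J\subseteq\{1,\dots,m\}}(-2)^{|J|-1}\prod_{j\in J}y_j. \tag{1}$$

**[Fact 2]** ([17]): A state with nonzero amplitude on $|0\cdots0\rangle$ is a stabilizer state if and only if it is proportional to $\sum_{x\in C}i^{p(x)}|x\rangle$, where $C$ is a binary linear code and $p$ is a quadratic phase on $C$.

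### B. Axes, labels and admissible weights

An *axis* for qubit $v$ is an operator $P_v\in\{\pm X_v,\pm Y_v,\pm Z_v\}$. Define the rotation
$$T_v(t)=\frac{1+P_v}{2}+e^{i\pi t/2}\,\frac{1-P_v}{2}.$$
It is a Clifford operation exactly when $t$ is an integer. The *label* of $v$ is
$$a_v=\{i\in I: R_i\text{ anticommutes with }P_v\}.$$

We identify subsets of $I$ with vectors of $E=\mathbb F_2^I$. A *functional* is a linear map $c:E\to\mathbb F_2$, whose values we read as the integers 0 and 1. The coordinate functionals are denoted $\epsilon_i$.

Given axes on all qubits, choose their signs so that $|\psi\rangle$ has nonzero amplitude on the joint $+1$ eigenvector, which we call $|0\cdots0\rangle$. In the joint eigenbasis, the support of $|\psi\rangle$ consists of the bit-flip patterns of its stabilizer elements. Since $\prod_iR_i^{y_i}$ flips qubit $v$ exactly when $\sum_{i\in a_v}y_i$ is odd, this support is the code
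$$C=\{(c(a_v))_{v\in V}: c\text{ a functional}\}. \tag{2}$$
The operation $\bigotimes_vT_v(t_v)$ multiplies the amplitude indexed by $c$ by $e^{i\pi f(c)/2}$, where
$$f(c)=\sum_vt_v\,c(a_v). \tag{3}$$

A *weight on $E$* is a function $\tau:E\setminus\{0\}\to\mathbb R/\mathbb Z$. We call it *admissible* if
$$\sum_a\tau(a)\,c_1(a)c_2(a)c_3(a)=0\quad\text{in }\mathbb R/\mathbb Z \tag{4}$$
for all functionals $c_1,c_2,c_3$, not necessarily distinct.

**[Lemma 1]:** Every stabilizer state that is LU equivalent to $|\psi\rangle$ is LC equivalent to a state
$$|\phi\rangle=\bigotimes_{v\in A}T_v(t_v)\,|\psi\rangle,\qquad 0<t_v<1,$$
with the following properties. The labels $a_v$, $v\in A$, are nonzero and distinct. The weight given by $\tau(a_v)=t_v$ for $v\in A$, and by zero elsewhere, is admissible.

**[Proof]:** The two states split into fully entangled factors on the same sets of qubits. Corresponding factors on one or two qubits are LC equivalent. On the other factors, Fact 1 writes each single-qubit unitary as a rotation $T_v(t_v)$ followed by a Clifford operation. Reversing an axis only replaces $t_v$ by $-t_v$, so we may choose the signs as above.

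By Eq. (3), we may discard the rotations with $a_v=0$. We may also transfer the angles of all qubits with a given label to one of them. Absorbing the integer parts of the angles into the Clifford operations gives the stated form.

Both $|\psi\rangle$ and $|\phi\rangle$ are stabilizer states, so $f$ modulo 4 is a quadratic phase by Fact 2. Substitute $c=y_1c_1\oplus y_2c_2\oplus y_3c_3$ and apply Eq. (1). The coefficient of $y_1y_2y_3$ is
$$4\sum_{v\in A}t_v\,c_1(a_v)c_2(a_v)c_3(a_v).$$
Multilinear expansions are unique, so this coefficient vanishes modulo 4. This is Eq. (4). $\square$

We call the qubits of $A$ *active*. The axes of the other qubits may be reassigned freely, up to the choice of sign, and Eqs. (2) and (3) remain valid. We write
$$\Omega_i=\{v\in A:i\in a_v\},\qquad \Omega_{ij}=\Omega_i\cap\Omega_j .$$
Each of our positive results will follow by showing that $|\phi\rangle$ is LC equivalent to $|\psi\rangle$.

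### C. Properties of admissible weights

In Lemmas 2 and 3, $\tau$ is any admissible weight and $F$ is its support. The first lemma rests on familiar facts about low-weight Reed–Muller codewords [18], which we prove in the form needed.

**[Lemma 2]:**

(a) If $F'=\{a\in F:c_1(a)=c_2(a)=1\}$ is nonempty and has at most 7 elements, then $|F'|\in\{4,6\}$ and $\tau=\frac12$ on $F'$.

(b) If $F'=\{a\in F:c_1(a)=1\}$ is nonempty and has at most 11 elements, then $|F'|=8$ and $\tau=\frac12$ on $F'$. Moreover, every functional equals 1 on exactly 0, 4 or 8 elements of $F'$.

**[Proof]:** Call a subset of $E$ *$d$-even* if every polynomial over $\mathbb F_2$ of degree at most $d$ sums to zero on it. Such a set has even size. For $d\ge1$, an affine function that is nonconstant on the set splits it into two nonempty $(d-1)$-even sets. By induction, a nonempty $d$-even set has at least $2^{d+1}$ elements.

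The identity $2cc'=c+c'-(c\oplus c')$ and Eq. (4) give, by induction on $m\ge3$,
$$2^{m-3}\sum_a\tau(a)\,c_1(a)\cdots c_m(a)=0. \tag{5}$$
The indicator of any nonzero vector is a product of functionals. Hence the order of each $\tau(a)$ in $\mathbb R/\mathbb Z$ is a power of two.

Put $k=2$ in case (a) and $k=1$ in case (b). Let $2^r$ be the largest order occurring on $F'$, and let $F''\subseteq F'$ be the set where it occurs. Apply Eq. (5) with $m=r+2$, keeping $c_1,\dots,c_k$ fixed and allowing repetitions among the other factors. It shows that $F''$ is $(r+2-k)$-even, so
$$|F''|\ge2^{r+3-k}.$$
In both cases the size assumption forces $r=1$. Thus $\tau=\frac12$ on $F'=F''$. This proves (a), and in (b) it leaves $|F'|\in\{8,10\}$.

In case (b), a nonconstant affine function splits $F'$ into two parts of even size at least four. If $|F'|=8$, this gives the last assertion.

Suppose $|F'|=10$. The affine functions on $F'$ form a self-orthogonal code with weights in $\{0,4,6,10\}$. Its dimension is at least five, because ten distinct points have affine dimension at least four. The words of weight divisible by four form a subcode of index at most two. There is therefore a four-dimensional subcode whose 15 nonzero words all have weight 4. Their total weight is 60, but each coordinate contributes 0 or 8 to this total. This is a contradiction. $\square$

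**[Lemma 3]:** If $\tau\ne0$, there is a four-element set $Q\subseteq I$ such that every nonempty subset of $Q$ equals $a\cap Q$ for some $a\in F$. In particular, $|F|\ge15$. If $F$ lies in a subspace $U$ of dimension at most four, then $\dim U=4$, $F=U\setminus\{0\}$, and $\tau=\frac12$ on $F$.

**[Proof]:** For nonempty $J\subseteq I$, put $\tau[J]=\sum_{a\supseteq J}\tau(a)$. This is nonzero when $J$ is a maximal member of $F$. Choose a minimal nonempty $J$ with $\tau[J]\ne0$. By Eq. (4), $|J|\ge4$. For nonempty $b\subseteq J$, inclusion–exclusion gives
$$\sum_{a:\,a\cap J=b}\tau(a)=\sum_{b\subseteq J'\subseteq J}(-1)^{|J'\setminus b|}\tau[J']=\pm\tau[J]\ne0 .$$
Any four elements of $J$ therefore form a suitable $Q$. The last assertion follows by counting and Lemma 2(b). $\square$

We return to the setting of Lemma 1, where $F=\{a_v:v\in A\}$. Suppose that $t_v=\frac12$ for all $v\in A$. Equation (4) then says that every polynomial over $\mathbb F_2$ of degree at most three without constant term sums to zero on $F$. Define
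$$\beta(c,c')=\frac12\sum_{a\in F}c(a)c'(a)\pmod 2 .$$
By Eq. (4) and $c\oplus c''=c+c''-2cc''$, this is a symmetric bilinear form over $\mathbb F_2$. Its matrix is
$$\beta_{ij}=\beta(\epsilon_i,\epsilon_j)=\tfrac12|\Omega_{ij}|\pmod 2. \tag{6}$$

**[Lemma 4]:** If $t_v=\frac12$ for all $v\in A$, the following conditions are equivalent. Each implies that $|\phi\rangle$ is LC equivalent to $|\psi\rangle$.

(a) There are integers $s_v$ such that $f(c)\equiv\sum_{v\in V}s_vc(a_v)\pmod4$ for all $c$.

(b) There is a set $B\subseteq V$ such that $\beta(c,c')\equiv\sum_{v\in B}c(a_v)c'(a_v)\pmod2$ for all $c,c'$.

(c) Every integer polynomial $q=\sum_{i\le j}q_{ij}\epsilon_i\epsilon_j$ that is even on all labels $a_v$, $v\in V$, satisfies $\sum_{a\in F}q(a)\equiv0\pmod4$.

**[Proof]:** Condition (a) says that $|\phi\rangle=\bigotimes_vT_v(s_v)|\psi\rangle$, which is an LC equivalence. The function $f$ is integer valued and satisfies
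$$f(c)+f(c')-f(c\oplus c')\equiv2\beta(c,c')\pmod4 .$$
Hence (a) implies (b), with $B=\{v:s_v\text{ odd}\}$.

Conversely, (b) makes $f(c)-\sum_{v\in B}c(a_v)$ additive modulo 4. This function depends only on the codeword in Eq. (2), so it is twice a linear function on $C$. It therefore equals $2\sum_{v\in B'}c(a_v)$ modulo 4 for some $B'\subseteq V$, which gives (a).

Finally, (b) says that $(\beta_{ij})_{i\le j}$ lies in the binary span of the vectors $(\epsilon_i(a_v)\epsilon_j(a_v))_{i\le j}$. Since $\sum_{i\le j}q_{ij}\beta_{ij}\equiv\frac12\sum_{a\in F}q(a)\pmod 2$, condition (c) is the dual form of this statement. $\square$

## III. The main theorem

We prove our principal criterion in Secs. IIIA–IIIC and comment on it in Sec. IIID. Section IIIE treats three classes of states that it does not cover.

**[Main Theorem]:** $LU\Leftrightarrow LC$ holds for every graph $G$ in which any two distinct vertices have at most five common neighbors, that is, for every graph with no $K_{2,6}$ subgraph.

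**[Proof]:** Apply Lemma 1 to $|\psi_G\rangle$ and give each inactive qubit an axis $\pm Z$. Partition the vertices into $V_X,V_Y,V_Z$ according to their axes. Put $D=V_X\cup V_Y$, so that $D\subseteq A$. The labels are
$$a_v=\begin{cases}N(v),&v\in V_X,\\ N[v],&v\in V_Y,\\ \{v\},&v\in V_Z.\end{cases} \tag{7}$$
Consequently, for $u,v\in D$,
$$\Omega_u\subseteq N[u]\cap D,\qquad v\in\Omega_u\iff u\in\Omega_v. \tag{8}$$
These two equations hold for any graph.

The proof has three steps. We first show that all active angles equal $\frac12$. We then use the symmetry in Eq. (8) to show that the matrix $\beta$ is diagonal. Last, we show that its nonzero entries lie on $V_Z$, where phase gates can produce them.

### A. The angles

Let $u\ne w$. By Eq. (7), each element of $\Omega_{uw}$ is either a common neighbor of $u$ and $w$, or one of $u,w$. The vertex $u$ belongs to $\Omega_{uw}$ exactly when $u\in V_Y$ and $u$ is adjacent to $w$, and likewise for $w$. Thus $|\Omega_{uw}|\le7$, and Lemma 2(a) gives
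$$|\Omega_{uw}|\in\{0,4,6\}. \tag{9}$$
The value 6 requires that $u$ and $w$ be adjacent and that at least one of them lie in $V_Y$.

Lemma 2(a) also gives $t_v=\frac12$ for every active $v$ with $|a_v|\ge2$. Suppose an active $v$ has $a_v=\{u\}$. The sum $\sum_{v'\in\Omega_u}t_{v'}$ is an integer by Eq. (4). All its other terms equal $\frac12$, because active labels are distinct. Hence $t_v=\frac12$ as well.

In particular, Eq. (4) shows that
$$|\Omega_x\cap\Omega_y\cap\Omega_z|\text{ is even for all vertices }x,y,z. \tag{10}$$

### B. Off-diagonal entries

**[Lemma 5]:** For $u\ne w$ we have $|\Omega_{uw}|\ne6$, and hence $\beta_{uw}=0$.

**[Proof]:** Suppose $|\Omega_{uw}|=6$. We may assume $u\in V_Y$. Since $\epsilon_w$ equals 1 on exactly six of the active labels containing $u$, Lemma 2(b) forces
$$|\Omega_u|\ge12 .$$
The set $\Omega_u$ is not a clique, since otherwise two of its vertices would have at least ten common neighbors. Choose distinct nonadjacent $x,y\in\Omega_u$. Neither equals $u$, because $\Omega_u\subseteq N[u]$.

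By Eq. (8), $u\in\Omega_{xy}$. Since $x$ and $y$ are nonadjacent, Eq. (9) gives
$$\Omega_{xy}=\{u,v_1,v_2,v_3\}\subseteq D$$
with four distinct elements. Put $B_j=\Omega_{uv_j}$. By Eqs. (8) and (9), each $B_j$ contains $x$ and $y$ and has size 4 or 6.

These three sets cover $\Omega_u$. Indeed, for $z\in\Omega_u$ the set $\Omega_{xy}\cap\Omega_z$ contains $u$ and has even size. It therefore contains some $v_j$, and Eq. (8) gives $z\in B_j$.

Number the sets so that $B_1$ is largest. We claim that $|B_j\setminus B_1|\le2$ for $j=2,3$. If $|B_j|=4$, this holds because both sets contain $x$ and $y$. If $|B_j|=6$, then also $|B_1|=6$. Both $v_1$ and $v_j$ are then adjacent to $u$, so $B_1\cap B_j$ contains $u$ as well as $x$ and $y$. This intersection has even size by Eq. (10), so it has at least four elements. The claim follows.

Thus $|\Omega_u|\le6+2+2=10$, a contradiction. $\square$

### C. Diagonal entries

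**[Lemma 6]:** For $u\in D$ we have $\beta_{uu}=0$.

**[Proof]:** The label $a_u$ lies in the span of the other active labels. Otherwise some functional would equal 1 on exactly one member of $F$, contrary to Lemma 2(b). So there is a set $J\subseteq A$ containing $u$ such that $\sum_{v\in J}a_v=0$.

The operator $\prod_{v\in J}P_v$ commutes with every generator, and therefore belongs to the stabilizer up to sign. Comparing the positions of its $X$ and $Y$ factors gives
$$\prod_{v\in J}P_v=\pm\prod_{w\in J\cap D}R_w .$$
The left side commutes with every axis. Hence the functional $c=\bigoplus_{w\in J\cap D}\epsilon_w$ vanishes on every label. By bilinearity and Lemma 5,
$$0=\beta(c,\epsilon_u)=\sum_{w\in J\cap D}\beta_{wu}=\beta_{uu}.\qquad\square$$

By Lemmas 5 and 6, $\beta$ is diagonal and $B=\{u:\beta_{uu}=1\}$ is contained in $V_Z$. Since $a_u=\{u\}$ on $V_Z$, the set $B$ satisfies Lemma 4(b). This completes the proof of the **Main Theorem**. $\square$

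### D. Some remarks

The proof constructs the LC operation. After the reduction of Lemma 1, the remaining rotations are replaced by the gates $T_u(1)$ for $u\in B$, together with Pauli operators found by solving a binary linear system.

Vertices of degree one need no separate treatment. A leaf with axis $X$ and its neighbor with axis $Z$ have the same label, so Lemma 1 adds their angles. This step corresponds to the repetition-code procedure of [4].

The hypothesis is preserved when vertices or edges are deleted. For example, the theorem applies to every subgraph of a hypercubic lattice in any dimension.

### E. States beyond the main theorem

#### 1. Generators of small weight

**[Theorem 1]:** $LU\Leftrightarrow LC$ holds for every stabilizer state whose stabilizer is generated by operators of weight at most 11. In particular, it holds for every graph of maximum degree at most 10.

**[Proof]:** Apply Lemma 1 with these generators. The set $\Omega_i$ lies in the support of $R_i$, so $|\Omega_i|\le11$. Every active qubit belongs to some $\Omega_i$. By Lemma 2(b), all active angles equal $\frac12$ and $|\Omega_{ij}|\in\{0,4,8\}$ for all $i,j$, including $i=j$. Thus $\beta=0$, and Lemma 4 applies. $\square$

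#### 2. Planar graphs and excluded subdivisions

We use Mader's theorem that a graph with $m\ge3$ vertices and at least $3m-5$ edges contains a subdivision of $K_5$ [19].

**[Theorem 2]:** $LU\Leftrightarrow LC$ holds for every graph with no subdivision of $K_5$, and for every 2-degenerate graph. In particular, it holds for planar graphs, for graphs with no $K_5$ minor, and for graphs of tree-width at most 3.

**[Proof]:** Use the notation of Eqs. (7) and (8). If $A$ is empty, then $|\phi\rangle=|\psi_G\rangle$. We show that otherwise $G$ contains both a subdivision of $K_5$ and a subgraph of minimum degree at least three.

Let $D'=\{u\in D:\Omega_u\ne\emptyset\}$. For $u\in D'$, Lemma 2(b) gives $|\Omega_u|\ge8$, and Eq. (8) gives $\Omega_u\subseteq N[u]\cap D'$. If $D'$ is nonempty, it therefore induces a subgraph of minimum degree at least seven. That subgraph contains a subdivision of $K_5$ by Mader's theorem.

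If $D'$ is empty, take $Q$ from Lemma 3. Every $u\in Q$ has $\Omega_u\ne\emptyset$, so $Q\cap D=\emptyset$. For each $b\subseteq Q$ with $|b|\ge2$ there is then a vertex $v_b\in D$ with $N(v_b)\cap Q=b$, and these vertices are distinct. The set $Q$, the vertex $v_Q$, and the six vertices $v_b$ with $|b|=2$ give a subdivision of $K_5$. The set $Q$ and the four vertices $v_b$ with $|b|=3$ give a 3-regular subgraph. $\square$

#### 3. Graphs of small rank-width

**[Theorem 3]:** $LU\Leftrightarrow LC$ holds for every graph of rank-width at most 3.

**[Proof]:** Apply Lemma 1. We may assume $A\neq\emptyset$, so there are at least 15 qubits. Fix a tree witnessing the rank-width bound. We will split $\tau$ into one admissible weight for each internal node and then verify Lemma 4(c).

*Step 1: The subspace at a cut.* For $M\subseteq V$, let $E_M$ be the span of the labels of the qubits in $M$, and put $W_M=E_M\cap E_{V\setminus M}$. Let $C_M$ be the subcode of $C$ supported in $M$.

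Across this cut, the amplitude matrix of $|\psi_G\rangle$ is block diagonal, with one nonzero block for each coset of $C_M\oplus C_{V\setminus M}$ in $C$. Since $\dim C=\dim E_V$ and $\dim C_M=\dim E_V-\dim E_{V\setminus M}$, there are $2^{\dim W_M}$ blocks. The Schmidt rank is at least this number. Hence $\dim W_M\le3$ for every cut of the tree.

*Step 2: Splitting the weight.* Let $M$ be a side of a cut of the tree, and let $\tau_M$ be the part of $\tau$ contributed by $A\cap M$. Choose a linear map $\pi:E\to E$ that is the identity on $E_{V\setminus M}$ and maps $E_M$ into $W_M$. For $b\ne0$, define
$$(\pi_*\tau)(b)=\sum_{\pi(a)=b}\tau(a).$$
This weight is admissible, because $c\circ\pi$ is a functional whenever $c$ is.

Put $\sigma_M=\pi_*\tau_M$. It is supported in $W_M$, and
$$\tau_M-\sigma_M=\tau-\pi_*\tau\quad\text{is admissible}. \tag{11}$$
It follows that $\sigma_M+\sigma_{V\setminus M}$ is admissible. Its support lies in $W_M$, so it vanishes by Lemma 3. Lemma 3 and Eq. (11) also give $\sigma_{\{v\}}=\tau_{\{v\}}$ at each leaf.

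At an internal node $p$ whose branches have leaf sets $M_1,M_2,M_3$, define
$$\rho_p=\sigma_{M_1}+\sigma_{M_2}+\sigma_{M_3}.$$
Each $\rho_p$ is admissible by Eq. (11). The two contributions of each internal edge cancel, so
$$\tau=\sum_p\rho_p. \tag{12}$$

*Step 3: The nonzero pieces.* Suppose $\rho_p\ne0$, and write $W_j=W_{M_j}$. Each $W_j$ lies in the sum of the other two. For instance, if $w\in W_3$ is written as $w_1+w_2$ with $w_j\in E_{M_j}$, then $w_1\in W_1$ and $w_2\in W_2$.

The support of $\rho_p$ has at least 15 points, and each $W_j$ has at most seven nonzero vectors. Some support point $a$ therefore lies in exactly one of the three spaces, say $W_1$. For $j=2,3$, choose any functional $c_j$ that vanishes on $W_j$ and has $c_j(a)=1$. By Lemma 2(a), at least four support points satisfy $c_2=c_3=1$, and they all lie in $W_1$. This forces $\dim W_1=3$ and $c_2=c_3$ on $W_1$.

Keep $c_3$ fixed and vary $c_2$. Every functional on $W_1/(W_1\cap W_2)$ that takes the value 1 at $a$ arises from some choice of $c_2$. There is thus only one such functional, so this quotient has dimension one.

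It follows that $U_p=W_1+W_2$ has dimension at most four. It contains the support of $\rho_p$. By Lemma 3, $\dim U_p=4$ and $\rho_p=\frac12$ on $U_p\setminus\{0\}$. In particular, the $W_j$ cover $U_p$, so they are the three hyperplanes of $U_p$ containing the two-dimensional space $L=W_1\cap W_2$.

By Eq. (12), all active angles equal $\frac12$, and $F$ is the symmetric difference of the sets $U_p\setminus\{0\}$ over the nodes with $\rho_p\ne0$. Each $\sigma_M$ then takes values in $\{0,\frac12\}$.

*Step 4: Counting odd vectors.* Let $q$ be an integer polynomial as in Lemma 4(c), even on all labels. Call a vector $a$ *odd* if $q(a)$ is odd. Fix a node with $\rho_p\neq0$. Let $O$ be the set of odd vectors of $U_p$, and let $O_j$ be the set of odd vectors in the support of $\sigma_{M_j}$. Then $O_j\subseteq O$ and
$$O=O_1\triangle O_2\triangle O_3 .$$

By Eq. (11), each polynomial of degree at most three without constant term has the same sum modulo 2 on the supports of $\sigma_{M_j}$ and $\tau_{M_j}$. Apply this to $q$ and to $qc$ for all functionals $c$. Since no label is odd, $O_j$ has even size and its vectors sum to zero. Among the seven nonzero vectors of $W_j$, no two and no six distinct vectors sum to zero. Hence $|O_j|\in\{0,4\}$.

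Taking a functional whose kernel on $W_j$ is $L$ shows that $|O_j\setminus L|$ is even, and hence so is $|O_j\cap L|$. Therefore $O\cap L$ has even size, which must be 0 or 2. Each $O_j\cap L$ is then either empty or all of $O\cap L$. For $j\ne k$ we have $O_j\cap O_k\subseteq L$, so these intersections have even size. We obtain
$$|O|=\sum_j|O_j|-2\sum_{j<k}|O_j\cap O_k|+4|O_1\cap O_2\cap O_3|\equiv0\pmod4 .$$

*Step 5: Summing over the tree.* Each product $\epsilon_i\epsilon_j$ equals 1 on 0, 4 or 8 vectors of $U_p$. Thus
$$0\equiv\sum_{a\in U_p}q(a)=|O|+2\sum_{a\in U_p}\lfloor q(a)/2\rfloor\pmod4 .$$
By Step 4, $\lfloor q/2\rfloor$ has even sum on each $U_p$. It vanishes at zero, so it also has even sum on the symmetric difference $F$. Since $q$ is even on $F$, we conclude that $\sum_{a\in F}q(a)\equiv0\pmod4$. This is Lemma 4(c). $\square$

## IV. Graph states just beyond the thresholds

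We now show that no constant in Table I can be increased. Section IVA gives a sufficient condition for the failure of $LU\Leftrightarrow LC$, using incidence graphs as in [6]. Sections IVB and IVC apply it to two families of sets.

### A. A condition for inequivalence

Let $H$ be an auxiliary graph on a set $I_0$, and let $e(a)$ be the number of its edges inside $a\subseteq I_0$. Given a family $F$ of nonempty subsets of $I_0$, define a bipartite graph $G_F$ as follows. One side is $I_0$. The other side has one vertex for each member of $F$ with at least two elements, joined to the elements of that member.

**[Proposition 1]:** Suppose that $F$ spans $\mathbb F_2^{I_0}$, that its members have at most six elements, and that

1. every set of one, two or three elements of $I_0$ is contained in an even number of members of $F$;
2. $e(a)$ is even for every $a\in F$;
3. $\sum_{a\in F}e(a)\equiv2\pmod4$.

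Then $LU\Leftrightarrow LC$ fails for $G_F$.

**[Proof]:** Use the axis $Z$ on $I_0$ and the axis $X$ on the other side. The labels are the singletons of $I_0$ and the larger members of $F$. In the joint eigenbasis, $|\psi\rangle=|\psi_{G_F}\rangle$ is the uniform superposition over the code $C$ of Eq. (2).

Let $A=\{v:a_v\in F\}$, and obtain $|\phi\rangle$ by applying $T_v(\frac12)$ for all $v\in A$. The corresponding weight is admissible by condition 1. Let $n_J$ be the number of members of $F$ containing $J$. For $c=\bigoplus_iy_i\epsilon_i$, Eq. (1) gives
$$f(c)=\sum_{\emptyset\ne J\subseteq I_0}(-2)^{|J|-1}\frac{n_J}{2}\prod_{j\in J}y_j .$$
By condition 1, this is a quadratic phase modulo 4. Hence $|\phi\rangle$ is a stabilizer state, and it is LU equivalent to $|\psi\rangle$.

Suppose an LC operation $\mathcal K$ maps $|\psi\rangle$ to $|\phi\rangle$. Since $F$ spans, Lemma 2(b) shows that every nonzero word of $C$ has weight at least eight. The bit-flip pattern of any stabilizer element of $|\phi\rangle$ lies in $C$. Every such element of weight at most seven is therefore diagonal.

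For $v\notin I_0$, the generator $R_v=\prod_{u\in N[v]}P_u$ has weight at most seven. The operator $\mathcal KR_v\mathcal K^\dagger$ stabilizes $|\phi\rangle$ and has the same support, so it equals $\pm R_v$. These supports cover all qubits, because each element of $I_0$ lies in at least eight members of $F$. Thus each factor of $\mathcal K$ preserves its axis up to sign.

It follows that $\mathcal K$ is a bit flip followed by $\bigotimes_vT_v(s_v)$, with integers $s_v$. The bit flip must preserve $C$, so it fixes $|\psi\rangle$. Hence Lemma 4(a) holds. But conditions 2 and 3 show that Lemma 4(c) fails for $q=e$. This is a contradiction. $\square$

### B. A graph on 27 vertices

Let $H$ be the wheel with hub $h$ and rim $\mathbb Z_5$. Let $F$ consist of all nonempty sets $a$ for which $e(a)$ is even. These are the six singletons and the following 21 sets, where $j\in\mathbb Z_5$.

| Set $a$ | Number of sets | $e(a)$ |
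|---|---|---|
| $\{j,j+2\}$ | 5 | 0 |
| $\{j-1,j,j+1\}$ | 5 | 2 |
| $\{h,j,j+2\}$ | 5 | 2 |
| $\{h,j,j+1,j+3\}$ | 5 | 4 |
| $\{h\}\cup\mathbb Z_5$ | 1 | 10 |

Put $G_{27}=G_F$.

**[Proposition 2]:** $LU\Leftrightarrow LC$ fails for $G_{27}$. This graph has no $K_{2,7}$ subgraph, has maximum degree 11, and has rank-width 4.

**[Proof]:** The indicator of $F\cup\{\emptyset\}$ is the quadratic polynomial $1+e$ modulo 2. Its product with a monomial of degree at most three has degree at most five, and therefore sums to zero on $\mathbb F_2^6$. This gives condition 1 of Proposition 1. Condition 2 holds by definition, and $\sum_{a\in F}e(a)=50$ gives condition 3. The singletons span, so Proposition 1 applies.

In $G_{27}$ the hub has degree $5+5+1=11$, and each rim vertex has degree $2+3+2+3+1=11$. All other degrees are at most six. The generators therefore have weight at most 12.

The pairs $\{h,j\}$, $\{j,j+1\}$ and $\{j,j+2\}$ have 6, 4 and 6 common neighbors, respectively. Two distinct members of $F$ share at most four elements, and vertices on opposite sides have no common neighbor. Hence there is no $K_{2,7}$.

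The quadratic form $e$ modulo 2 has 28 zeros on $\mathbb F_2^6$. By the classification of binary quadratic forms [18], it is equivalent to a direct sum of three copies of $x^2+xy+y^2$. A nonzero vector is a zero of this sum exactly when precisely two of its three components are nonzero. So the 27 labels fall into three groups of nine, each contained in a four-dimensional space.

Take a decomposition tree with a node whose three branches carry these groups. Every cut has a side $M$ inside one group. The words of $C$ have at most $2^4$ distinct restrictions to $M$, so the Schmidt rank is at most $2^4$. The rank-width is therefore at most 4, and Theorem 3 gives equality. $\square$

The same construction with $H=K_6$ gives the 27-vertex graph of Tsimakuridze and Gühne [6], which has maximum degree 15. That quadratic form also has 28 zeros, so the two states agree up to Hadamard gates and a relabeling of qubits. Thus $G_{27}$ is a sparser representative of their state.

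### C. A graph on 47 vertices

Let
$$I_0=\{z\}\cup\{x_j,u_j,w_j:j\in\mathbb Z_3\},\qquad Q=\{z,x_0,x_1,x_2\}.$$
Let $H$ consist of the six edges on $Q$ together with the edges $w_jx_{j+1}$ and $u_jx_{j+2}$ for $j\in\mathbb Z_3$.

Let $\Phi_j$ be the family of 16 sets obtained by choosing exactly one of $x_j,z$, exactly one of $x_{j+1},u_j$, and any subset of $\{x_{j+2},w_j\}$. It is a four-dimensional affine subspace of $\mathbb F_2^{I_0}$. Define
$$F=\bigl(2^Q\setminus\{\emptyset\}\bigr)\triangle\,\Phi_0\,\triangle\,\Phi_1\,\triangle\,\Phi_2 .$$

The members of $\Phi_j$ contained in $Q$ are
$$\{x_j,x_{j+1}\},\quad\{z,x_{j+1}\},\quad\{x_0,x_1,x_2\},\quad\{z,x_{j+1},x_{j+2}\}. \tag{13}$$
As $j$ varies, every two-element or three-element subset of $Q$ occurs in this list an odd number of times. So $F$ consists of the four singletons of $Q$, the set $Q$ itself, and the 12 remaining members of each $\Phi_j$. The graph $G_{47}=G_F$ has $10+1+36=47$ vertices.

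**[Proposition 3]:** $LU\Leftrightarrow LC$ fails for $G_{47}$. This graph is 3-degenerate and has tree-width 4. In particular, it has no $K_6$ minor.

**[Proof]:** A monomial of degree one, two or three sums to zero on any four-dimensional affine space and vanishes on the empty set. This gives condition 1 of Proposition 1.

In a member of $\Phi_j$, the element $x_{j+2}$ contributes two edges when it is present. If $u_j$ is chosen, there are no other edges. If $x_{j+1}$ is chosen, there are two other edges when $w_j$ is present and one when it is absent. The members with an odd number of edges are thus exactly those in Eq. (13), none of which lies in $F$. Since $e(Q)=6$, condition 2 holds.

Of the other 12 members of $\Phi_j$, six contain $x_{j+2}$ and four contain both $x_{j+1}$ and $w_j$. Their edge counts sum to 20. Hence
$$\sum_{a\in F}e(a)=6+3\cdot20=66,$$
which gives condition 3. The family spans, because it contains the singletons of $Q$ and the sets $\{z,u_j\}$ and $\{z,u_j,w_j\}$. Its members have at most four elements, so Proposition 1 applies.

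For a tree decomposition, start with the bag $Q$. For each $j$, attach to it the bag $Q\cup\{w_j\}$, and attach to that the bag $\{x_j,z,x_{j+2},u_j,w_j\}$. Every member $a$ of $F$ lies in one of these bags. If $a$ corresponds to a vertex $v\notin I_0$, attach a further bag $a\cup\{v\}$ there. All bags have at most five vertices. The tree-width is therefore at most 4, and Theorem 2 gives equality.

Finally, delete the vertices that correspond to sets of size two or three. Each $u_j$ then has degree two. Delete it, and then its two former neighbors, which now have degree three. Each $w_j$ then has degree two, and we delete it and its two neighbors in the same way. What remains is a star. Hence $G_{47}$ is 3-degenerate. $\square$

## V. Conclusion and discussion

The cycle condition of Zeng, Chung, Cross and Chuang can be replaced by the exclusion of $K_{2,6}$, and excluding $K_{2,7}$ does not suffice. We have also found the exact thresholds for generator weight, maximum degree, complete minors, tree-width, degeneracy and rank-width. In every positive result, the hypothesis concerns only one of the two states and places no bound on the number of qubits.

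The criteria work for different reasons. In the classes of Theorem 2, no non-Clifford rotation survives once equal labels have been merged. In the other classes such rotations may survive, but their angles are odd multiples of $\pi/4$, and their joint action on the state can be reproduced by local Clifford gates.

Two questions remain. Our proof of the Main Theorem uses the symmetry of the adjacency matrix, and we do not know the optimal bound on pairwise support overlaps for arbitrary stabilizer generators. We also do not know the least genus of a graph for which $LU\Leftrightarrow LC$ fails. Theorem 2 shows that it is positive.

## References

[1] M. Hein, J. Eisert and H. J. Briegel, Phys. Rev. A **69**, 062311 (2004).

[2] M. Van den Nest, J. Dehaene and B. De Moor, Phys. Rev. A **69**, 022316 (2004).

[3] M. Van den Nest, J. Dehaene and B. De Moor, Phys. Rev. A **71**, 062323 (2005).

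[4] B. Zeng, H. Chung, A. W. Cross and I. L. Chuang, Phys. Rev. A **75**, 032325 (2007); arXiv:quant-ph/0611214.

[5] Z. Ji, J. Chen, Z. Wei and M. Ying, Quantum Inf. Comput. **10**, 97 (2010).

[6] N. Tsimakuridze and O. Gühne, J. Phys. A **50**, 195302 (2017).

[7] P. Sarvepalli and R. Raussendorf, *On local equivalence, surface code states and matroids*, arXiv:0911.1571.

[8] I. Tzitrin, *On the local equivalence of complete bipartite and repeater graph states*, arXiv:1805.05968.

[9] N. Claudet and S. Perdrix, *Local equivalence of stabilizer states: a graphical characterisation*, STACS 2025, arXiv:2409.20183; *Deciding local unitary equivalence of graph states in quasi-polynomial time*, ICALP 2025, arXiv:2502.06566.

[10] F. Hahn, R. McCarty, H. Poulsen Nautrup and N. Claudet, *The structure of circle graph states*, arXiv:2603.08847.

[11] N. Claudet, *The 27-qubit counterexample to the LU-LC conjecture is minimal*, arXiv:2603.25219.

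[12] Y. Zhang, *Polynomial-time local-unitary equivalence of graph states*, arXiv:2610.00527.

[13] D. Gross and M. Van den Nest, Quantum Inf. Comput. **8**, 263 (2008); arXiv:0707.4000.

[14] S. Bravyi and J. Haah, Phys. Rev. A **86**, 052329 (2012).

[15] S. Oum and P. Seymour, J. Combin. Theory Ser. B **96**, 514 (2006).

[16] B. Zeng, A. Cross and I. L. Chuang, IEEE Trans. Inf. Theory **57**, 6272 (2011).

[17] J. Dehaene and B. De Moor, Phys. Rev. A **68**, 042318 (2003).

[18] F. J. MacWilliams and N. J. A. Sloane, *The Theory of Error-Correcting Codes* (North-Holland, 1977), Chaps. 13 and 15.

[19] W. Mader, *$3n-5$ edges do force a subdivision of $K_5$*, Combinatorica **18**, 569 (1998).
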